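# Regularity of Graphs with the Most Spanning Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boesch conjectured that a simple graph with the most spanning trees, among those with $n$ vertices and $m\ge n$ edges, has degrees that differ by at most one. We prove this for all large $n$ when $m\le n^2/20$, a range that includes every fixed average degree, and also when $m\ge 12n^2/25$. In the first range, we show in addition that optimal multigraphs are simple, which gives the John–Mitchell conjecture on D-optimal designs with block size two in that range. For all $n$ and $m\ge n$, the degrees of an optimal multigraph differ by at most two. Boesch's conjecture remains open at intermediate densities. We use resistances to a distant ground, as in the theory of tree entropy.

## 1. Introduction

Kirchhoff's formula counts the spanning trees of a given graph, but does not tell us which graph has the most. That question arose more than fifty years ago in the study of reliable networks and, independently, in the design of experiments. Both subjects led to the same prediction. The conjecture usually attributed to Boesch (1986) says that the degrees of an optimal simple graph differ by at most one. John and Mitchell (1977) conjectured that D-optimal block designs are regular graph designs whenever such designs exist. For blocks of size two, this says that an optimal multigraph of integral average degree is regular, with edge multiplicities that differ by at most one; see Cheng (1981).

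Optimal graphs have been found when $m\le n+3$ (Boesch, Li and Suffel 1991; Wang 1994), when few edges are missing from the complete graph (Kelmans and Chelnokov 1974; Gilbert and Myrvold 1997), and for special families such as balanced complete multipartite graphs (Cheng 1981; Petingi and Rodriguez 2002). To our knowledge, neither conjecture was known for all large $n$ even when $m=2n$.

Here, we prove both conjectures for large $n$ and all $m\le n^2/20$, without identifying the optimal graphs. We also prove Boesch's conjecture for $m\ge12n^2/25$. We do not prove it between these bounds, and we give no value for how large $n$ must be.

For bounded degrees, the natural tool would seem to be the tree entropy of Lyons (2005), which gives the growth rate of the number of spanning trees. However, a counterexample could have just two irregular vertices, and tree entropy would not detect them. We therefore use an argument that resembles the one behind the comparison theorem of Lyons (2010): express the quantity to be compared through resistances to a ground at infinity, and then apply Rayleigh's principle. Such comparisons are made one root at a time and need no invariance, so they apply at a single exceptional vertex.

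Section 2 recalls the electrical facts we need and the effects of four local moves. Theorem 3.2 gives the bounds that hold for all $n$. The main result is Theorem 3.3. Its proof uses the grounding argument of Lemma 3.4 to move an irregular vertex far away at no cost. Dense graphs are treated in Theorem 3.6, and Corollary 3.8 extends McKay's bound to irregular graphs.

## 2. Background

Graphs may have loops and multiple edges unless they are called simple. Write $\tau(G)$ for the number of spanning trees of $G$. Call $G$ **optimal** if it maximizes $\tau$ among all graphs with the same numbers $n$ of vertices and $m$ of edges. We assume throughout that $m\ge n\ge2$. An optimal graph is connected. It has no loops, since a loop can be traded for another copy of an edge.

Write $d_x$ for the degree of $x$, write $\Delta$ and $\delta$ for the largest and smallest degrees, and put $d:=2m/n$. Call $G$ **almost regular** if $\Delta-\delta\le1$. Let $A$ be the adjacency matrix. Sums over $w\sim u$ count multiple edges.

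The growth rate for regular graphs was found by McKay (1983).

**Theorem 2.1.** *Fix $d\ge3$. The largest number of spanning trees of a simple $d$-regular graph on $n$ vertices, with $dn$ even, is $e^{nh_d+o(n)}$, where*
$$h_d:=\log\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.$$

The number $h_d$ is the tree entropy of the $d$-regular tree. Lyons (2010) showed that the tree entropy of a unimodular random graph $(G,o)$ with $\mathbf E\log d_o<\infty$ is
$$\int_0^\infty\Big(\frac{s}{1+s^2}-\mathbf E\,R(G,o,s)\Big)\,ds .$$
Here $R(G,o,s)$ is the resistance from $o$ to a ground that is joined to every vertex with conductance $s$. In Lemma 3.4, a set of distant vertices takes the place of this ground.

For the following facts on networks, see Lyons and Peres (2016), Chapters 2 and 4. Let $G$ be connected and loopless, with Laplacian $L$ and pseudo-inverse $L^+$. Put $p_x:=(L^+)^{1/2}\mathbf 1_x$. The effective resistance between $x$ and $y$ is $R(x,y)=|p_x-p_y|^2$. The resistance $R(X,X')$ between two disjoint sets is the squared distance between the affine hulls of their images. **Rayleigh's principle** says that deleting edges cannot decrease resistances and identifying vertices cannot increase them.

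For an edge $e$, let $R_e$ be the resistance between its ends, and put $\kappa_e:=1-R_e=\tau(G-e)/\tau(G)$. Foster's theorem states that
$$\sum_e R_e=n-1,\qquad\text{that is,}\qquad \sum_e\kappa_e=m-n+1. \tag{2.1}$$

If a change of edges replaces $L$ by $L+E$, then the matrix-tree theorem shows that $\tau$ is multiplied by
$$\det(I+L^+E). \tag{2.2}$$
We call this the **ratio** of the change. In an optimal graph, every change that preserves $n$ and $m$ has ratio at most 1. We use four such moves. The first three are familiar from computer searches for optimal designs (see Fedorov 1972 for the first), and each of their ratios is a $2\times2$ determinant by (2.2).

An **exchange** deletes an edge $e$ and adds an edge $xy$. Its ratio is at least
$$\kappa_e\big(1+R(x,y)\big). \tag{2.3}$$

A **rotation** replaces an edge $e=uw$ by $zw$, where $z\ne u$. Its ratio is
$$\big(1-Y_u(w,z)\big)^2+\kappa_eR(u,z),\qquad Y_u(w,z):=(p_w-p_u,\,p_z-p_u). \tag{2.4}$$
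The function $Y_u(\cdot,z)$ is the voltage, vanishing at $u$, of the unit current from $z$ to $u$. Thus
$$Y_u(w,z)\ge0,\qquad Y_u(z,z)=R(u,z),\qquad \sum_{w\sim u}Y_u(w,z)=1. \tag{2.5}$$

A **switch** replaces disjoint edges $e=ab$ and $f=xy$ by $ax$ and $by$. Put $\alpha:=(p_a+p_b-p_x-p_y)/2$ and $\omega:=(p_a-p_b+p_x-p_y)/2$. The ratio is
$$\big(1+(\alpha+\omega,\alpha-\omega)\big)^2-|\alpha+\omega|^2|\alpha-\omega|^2=(1+2|\alpha|^2)(1-2|\omega|^2)+4(\alpha,\omega)^2 .$$
We may label the ends of $f$ so that $2|\omega|^2\le(R_e+R_f)/2$. Also, $|\alpha|^2\ge R(e,f)$, the resistance between the two pairs of ends. Since $t/(1-t)$ is convex, an optimal graph without bridges satisfies
$$4R(e,f)\le R_e/\kappa_e+R_f/\kappa_f . \tag{2.6}$$

The last move **splits** a vertex $u$ into two adjacent vertices, one of which takes a set $S$ of the edges at $u$, and then **contracts** an old edge $e$. Recall that $\tau(G)$ is the determinant of the form $\sum_f\theta(f)^2$ on the lattice of integer circulations $\theta$ (Bacher, de la Harpe and Nagnibeda 1997). The move preserves this lattice. It adds $\big(\sum_{i\in S}\theta(i)\big)^2$ to the form, with edges oriented away from $u$, and it subtracts $\theta(e)^2$. Hence its ratio is at least
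$$(1-\kappa_e)(1+K_S), \tag{2.7}$$
where $K_S$ is the squared norm of the projection of $\mathbf 1_S$ onto the cycle space. We have $K_{\{i\}}=\kappa_i$. For distinct edges $i=uw$ and $j=uz$, we have $K_{\{i,j\}}=\kappa_i+\kappa_j-2Y_u(w,z)$.

Finally, we compare resistances with those of a regular tree. Suppose that $k$ edges leave a set $X$ and that all degrees near $X$ are at most $D\ge3$. Then at most $k(D-1)^j$ edges join the spheres of radii $j$ and $j+1$ about $X$. Put
$$r_D(k):=\sum_{j\ge0}\frac1{k(D-1)^j}=\frac{D-1}{k(D-2)} .$$
Let $X'$ be a second such set, with parameters $k'$ and $D'$. Suppose that the distance from $X$ to $X'$ tends to infinity, as do the radii within which the degree bounds hold. Identifying each sphere to a point gives
$$R(X,X')\ge r_D(k)+r_{D'}(k')-o(1). \tag{2.8}$$

## 3. Optimal Graphs

We begin with inequalities that hold for every $n$. For $k\ge3$, put
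$$\kappa^*(k):=\frac{(k-1)(k-3)}{k(k-2)}=1-\frac{2k-3}{k(k-2)} .$$
This increases with $k$, and $\kappa^*(4)=3/8$.

**Lemma 3.1.** *Let $G$ be optimal.*

1. *For all edges $e,f$, we have $(1-\kappa_e)(1+\kappa_f)\le1$. In particular, $G$ has no bridges. Also, $R(x,y)\le(n-1)/(m-n+1)$ for all $x,y$.*
2. *Every edge $e$ at a vertex of degree $k\ge3$ has $\kappa_e\ge\kappa^*(k)$.*
3. *If $d_u=k\ge4$, then $R(u,z)\le(2k-1)/\big(k^2\kappa^*(k)\big)$ for all $z$.*
4. *If $\Delta\ge4$, then every edge $e$ has $\kappa_e\ge1/3$.*

*Proof.* The first inequality in (1) is (2.7) with $S=\{f\}$. Some $\kappa_f$ is positive by (2.1), so all are. The bound on $R$ follows from (2.3) with $R_e\le(n-1)/m$.

For (2), let $j=uz$ be an edge at $u$ for which $\kappa:=\kappa_j$ is least. By (2.5), some other edge $i=uw$ has $Y_u(w,z)\le\kappa/(k-1)$. Rotating $i$ to $z$ gives
$$\Big(1-\frac{\kappa}{k-1}\Big)^2+\kappa(1-\kappa)\le1 .$$
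Since $\kappa>0$, this says that $\kappa\ge\kappa^*(k)$.

For (3), choose $w\sim u$ with $Y_u(w,z)\le1/k$, and apply (2.4) and (2).

For (4), take $u$ of degree at least 4 and $i,j$ as above. Then $K_{\{i,j\}}\ge4\kappa/3\ge1/2$, and (2.7) gives the claim. ∎

**Theorem 3.2.** *Every optimal graph has $\Delta-\delta\le2$. If $m<3(n-1)/2$, then every optimal graph is simple and all its degrees are 2 or 3.*

*Proof.* Suppose that $d_u=\Delta$ and $d_v\le\Delta-3$. Put $R:=R(u,v)$ and $a:=\Delta-A(u,v)\ge3$. Let $V$ be the voltage that is 0 at $u$ and 1 at $v$. Let $\bar V$ be its mean over the other ends of the $a$ edges at $u$ that do not lead to $v$. Then $1/R=\Delta-a+a\bar V$. Identifying all vertices other than $u$ and $v$ shows that $\bar V\le(a-3)/(2a-3)$.

One of those $a$ edges, $uw$, has $Y_u(w,v)=V(w)R\le\bar VR\le1$. Rotating it to $v$ gives $\kappa^*(\Delta)\le2\bar V-\bar V^2R$. Since $\bar V^2R\ge2\bar V/\Delta-1/(\Delta^2R)$, we obtain
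$$\kappa^*(\Delta)\le2\bar V\Big(1-\frac1\Delta\Big)+\frac{\Delta-a+a\bar V}{\Delta^2}\le1-\frac{3(1-1/\Delta)+a^2/\Delta^2}{2a-3}.$$
The derivative in $a$ of the last expression has the sign of $6(1-1/\Delta)-2a(a-3)/\Delta^2$, which is positive for $3\le a\le\Delta$. Putting $a=\Delta$ gives
$$\frac{2\Delta-3}{\Delta(\Delta-2)}\ge\frac{4\Delta-3}{\Delta(2\Delta-3)},$$
which is false for $\Delta>3$.

Now let $m<3(n-1)/2$. By (2.1), some edge has $\kappa_e<1/3$. Thus $\Delta\le3$ by Lemma 3.1(4). By Lemma 3.1(1), we have $\delta\ge2$ and $\kappa_f<1/2$ for all $f$. An edge with a parallel copy has $\kappa_f\ge1/2$, so $G$ is simple. ∎

Our main result is the following.

**Theorem 3.3.** *There is an $n_0$ such that if $n\ge n_0$ and $n\le m\le n^2/20$, then every optimal graph with $n$ vertices and $m$ edges is simple and almost regular.*

In this range, therefore, the graphs that are optimal among simple graphs are exactly the optimal graphs. Both Boesch's conjecture and the John–Mitchell conjecture for D-optimality with block size two follow there.

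We argue with sequences of graphs for which $n\to\infty$, omitting the index and passing to subsequences freely. Two vertices or edges are **far apart** if their distance tends to infinity, and **near** each other if it stays bounded.

When the degrees are bounded, Lemma 3.1(3) and (2.8) will rule out far-apart vertices whose degrees are $\Delta$ and $\Delta-2$. They do not rule out such vertices when they are near each other, since their mutual resistance is then smaller. The next lemma allows us to separate them.

**Lemma 3.4.** *Consider a sequence of optimal graphs with $m\ge3(n-1)/2$ and fixed maximum degree $\Delta\ge5$. Suppose that all vertices whose degree is not $\Delta-1$ lie within a bounded distance of a vertex $u$ of degree $\Delta$. Then, along a subsequence:*

1. *The length of the shortest cycle through $u$ tends to infinity.*
2. *For each edge $uw$, there is a vertex $t$ far from $u$ such that replacing $uw$ by $tw$ has ratio $1-o(1)$.*

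*Proof.* Put
$$\sigma:=\Delta\kappa^*(\Delta)=1/r_{\Delta-1}(\Delta-1),$$
the conductance to infinity in the $(\Delta-1)$-regular tree.

We first choose a ground. Each of the $\Delta$ edges $e=uw$ gives a voltage $V_e:=Y_u(\cdot,w)$ with values in $[0,1]$. There are unboundedly many vertices that are far from $u$ and from each other. By the pigeonhole principle, we can choose a set $Z$ of them and a number $\eta>0$ such that every $V_e$ varies by at most $\eta$ on $Z$, while $|Z|\to\infty$ and $|Z|\eta^2\to0$.

Identifying $Z$ to a point decreases $R_e$ by the squared norm of the projection of $p_w-p_u$ onto the span of the differences $p_t-p_{t'}$ for $t,t'\in Z$. This is at most the Dirichlet energy of any function that agrees on $Z$ with $V_e$ minus a constant. Taking such a function supported on $Z$ gives the bound $\Delta|Z|\eta^2$. Thus, if $R_e'$ and $\kappa'_e$ denote the values after the identification, then
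$$\kappa_e'=\kappa_e+o(1).$$

Let $g$ be the Green function grounded at $Z$, and put $C:=1/g(u,u)$. Lemma 3.1(1) gives $1/2\le C\le\Delta$. For $e=uw$, let $\beta_e:=g(u,u)-g(u,w)$. This is the part of the unit current from $u$ to $Z$ that uses $e$, so $\beta_e\ge0$ and $\sum_e\beta_e=1$. We have
$$g(w,w)-g(u,w)=R_e'-\beta_e,\qquad g(w,w)=R_e'+1/C-2\beta_e .$$

Replacing $e$ by $tw$ has ratio $\kappa_e\big(1+R_{G-e}(w,t)\big)$. Average this over $t\in Z$. In the embedding of $G-e$, the mean squared distance from $w$ to the points of $Z$ is the squared distance from $w$ to their centroid, plus half the mean squared distance between them. The first term is at least
$$R_{G-e}(w,Z)=g(w,w)+\big(g(w,w)-g(u,w)\big)^2/\kappa_e' .$$
The second is at least $1/\sigma-o(1)$, by Rayleigh's principle and (2.8). On substituting, we find that the mean ratio is at least
$$(1-\beta_e)^2+\kappa_e\Big(\frac1C+\frac1\sigma\Big)-o(1). \tag{3.1}$$

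We need one more identity. Let $g_0$ be the Green function grounded at $Z\cup\{u\}$. Put $\theta_e:=\sum g_0(w,x)\ge0$, where the sum is over the edges $ux$ other than $e$. The voltage that is 1 at $u$ and 0 on $Z$ has the value $1-C\beta_e=g_0(w,w)+\theta_e$ at $w$. Also, $R'_e=g_0(w,w)+C\beta_e^2$. Therefore,
$$\kappa_e'=C\beta_e(1-\beta_e)+\theta_e . \tag{3.2}$$

Pass to a subsequence along which $C$ and all $\beta_e,\kappa_e,\theta_e$ converge, and use the same letters for the limits. Optimality and Lemma 3.1(2) give
$$(1-\beta_e)^2+\kappa_e\Big(\frac1C+\frac1\sigma\Big)\le1,\qquad\kappa_e\ge\frac\sigma\Delta . \tag{3.3}$$
In particular, every $\beta_e$ is positive. Inserting (3.2) into the first inequality gives $(1-\beta_e)C\le\sigma$. Some $\beta_e$ is at most $1/\Delta$, so $C\le\Delta\sigma/(\Delta-1)$. Hence, for every $e$,
$$\kappa_e\Big(\frac1C+\frac1\sigma\Big)\ge\frac{2\Delta-1}{\Delta^2}=1-\Big(1-\frac1\Delta\Big)^2 .$$
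By (3.3), every $\beta_e$ is at least $1/\Delta$. Since they sum to 1, equality holds throughout:
$$\beta_e=\frac1\Delta,\qquad \kappa_e=\frac\sigma\Delta,\qquad C=\frac{\Delta\sigma}{\Delta-1}.$$

Thus (3.1) tends to 1, which proves (2). Moreover, (3.2) gives $\theta_e=0$ in the limit. A cycle of bounded length $\ell$ through $e$ would avoid $Z$ and give $\theta_e\ge\Delta^{-\ell}$. This proves (1). ∎

**Remark 3.5.** The distant part of the graph enters (3.1) only through $1/\sigma$, a resistance to infinity that is bounded below by Rayleigh's principle. We have not had to show that the graphs are expanders, or that their resistances converge to those of a limiting graph.

*Proof of Theorem 3.3.* Suppose there is a sequence of counterexamples with $n\to\infty$. By Theorem 3.2, they have $m\ge3(n-1)/2$ and $\Delta-\delta\le2$. We may assume either that $\Delta$ is constant or that $d\to\infty$.

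*Bounded degrees: almost regularity.* Suppose that $\delta=\Delta-2$. Since there are no bridges, $\Delta\ge4$.

First let $\Delta=4$. Let $v$ have degree 2, with edges $vw$ and $vw'$. The graph $H:=G-v$ is connected. Joining $v$ instead to $x$ and $y$ gives $\tau(H)\big(2+R_H(x,y)\big)$ spanning trees. Thus $R_0:=R_H(w,w')$ is the largest resistance in $H$, and $\kappa_{vw}=1/(2+R_0)$. Let $z$ be far from $w$ in $H$.

- If $d_w=4$, then $\kappa_{vw}\ge3/8$, so $R_0\le2/3$. But (2.8) gives $R_H(w,z)\ge1/2+3/8-o(1)$.
- If $d_w\le3$, then $\kappa_{vw}\ge1/3$, so $R_0\le1$. But (2.8) gives $R_H(w,z)\ge3/4+3/8-o(1)$.

Both cases are impossible.

Now let $\Delta\ge5$. We claim that no sequence of loopless graphs $G'$ with the same $n$, $m$ and $\Delta$, and with $\tau(G')/\tau(G)\to1$, has far-apart vertices of degrees $\Delta$ and $\Delta-2$.

Indeed, every move in $G'$ has ratio at most $1+o(1)$. Some edge has $\kappa_f\ge1/3$, so the proof of Lemma 3.1(1) shows that all edges have $\kappa_e\ge1/4-o(1)$. Hence parts (2) and (3) of that lemma hold for $G'$ up to $o(1)$. Comparing (3) with (2.8), we get
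$$\frac{2(\Delta-1)^2}{\Delta(\Delta-2)^2}=r_\Delta(\Delta)+r_\Delta(\Delta-2)\le\frac{(2\Delta-1)(\Delta-2)}{\Delta(\Delta-1)(\Delta-3)} .$$
With $x:=\Delta-2$, this says that $x^3-4x-2\le0$. That is false for $x\ge3$, which proves the claim.

Apply the claim to $G$ itself. The distances between vertices of degree $\Delta$ and vertices of degree $\Delta-2$ are then uniformly bounded. Fix $u$ of the first kind and $v$ of the second. Lemma 3.4 applies at $u$.

Fix a shortest path from $u$ to $v$ and an edge $uw$ that is not on it. By Lemma 3.4(1), the vertex $w$ is far from $v$ in $G-uw$. Replace $uw$ by $tw$ as in Lemma 3.4(2). In the resulting graph, $t$ has degree $\Delta$ and is far from $v$, which still has degree $\Delta-2$. This contradicts the claim.

*Bounded degrees: simplicity.* We now know that $G$ is almost regular, and $\Delta\ge3$. Suppose that $e=uz$ has a parallel copy, with $k:=d_u\ge d_z$. Then $k\ge3$, since $G$ is connected.

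By (2.5), one of the other $k-2$ edges $uw$ has $Y_u(w,z)\le(1-2R_e)/(k-2)$. Rotating it to $z$ gives $\kappa^*(k)R_e\le2(1-2R_e)/(k-2)$, that is, $R_e\le2k/(k^2+3)$. At most $2k-4$ edges leave $\{u,z\}$, and
$$\frac{R_e}{\kappa_e}-4r_\Delta(2k-4)\le-\frac6{(k-2)(k^2-2k+3)}-\frac2{(k-2)(\Delta-2)}\le-\varepsilon,$$
where
$$\varepsilon:=\frac6{(\Delta-2)(\Delta^2-2\Delta+3)}+\frac2{(\Delta-2)^2}.$$
Let $f$ be an edge far from $e$, and suppose that the degrees are at most $D\ge3$ in a growing neighborhood of $f$. Since $4r_D(2D-2)=2/(D-2)$, inequalities (2.6) and (2.8) give
$$\frac{R_f}{\kappa_f}-\frac2{D-2}\ge\varepsilon-o(1). \tag{3.4}$$

Suppose first that $\Delta\ge4$ and that some vertex of degree $\Delta$ is far from $e$. Take $f$ at that vertex and $D:=\Delta$. By Lemma 3.1(2), the left side of (3.4) is at most
$$\frac{\Delta}{(\Delta-1)(\Delta-2)(\Delta-3)} .$$
For $\Delta=4$, this is $2/3<17/22=\varepsilon$. For $\Delta\ge5$, it is less than $2/(\Delta-2)^2$, because $\Delta^2-6\Delta+6>0$. Either way, (3.4) fails.

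Otherwise, put $D:=3$ if $\Delta=3$, and $D:=\Delta-1$ if $\Delta\ge4$. All vertices far from $e$ have degree at most $D$, and $(n-1)/m\le2/D$. By (2.1), some $f$ far from $e$ has $R_f\le2/D+o(1)$. The left side of (3.4) is then at most $o(1)$, again a contradiction.

*Unbounded degrees.* Let $d\to\infty$, and put $c:=d/n\le1/10$. All degrees are $d+O(1)$, and all error terms below are uniform over vertices. Let $\pi_x:=d_x/(2m)$ and $\bar p:=\sum_x\pi_xp_x$. We now use the Green function $g(x,y):=(p_x-\bar p,\,p_y-\bar p)$.

Let $P$ be the transition matrix of the random walk on $G$. Let $\lambda_i$ be its eigenvalues other than 1, with eigenfunctions $\phi_i$ that are orthonormal with respect to the degrees. Then $g=\sum_i\phi_i\otimes\phi_i/(1-\lambda_i)$. Define the positive semi-definite kernels
$$Q:=d^2\sum_i\frac{\lambda_i^2}{1-\lambda_i}\,\phi_i\otimes\phi_i,\qquad Q':=d^2\sum_i\frac{\lambda_i^4}{1-\lambda_i}\,\phi_i\otimes\phi_i .$$
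Expanding $1/(1-\lambda)$ and using $d^2/(2m)=c$, we obtain
$$d^2g(x,y)=\frac{d^2}{d_x}\mathbf 1_{x=y}+\frac{d^2A(x,y)}{d_xd_y}-2c+Q(x,y), \tag{3.5}$$
$$Q(x,y)=\frac{d^2}{d_y}(P^2+P^3)(x,y)-2c+Q'(x,y). \tag{3.6}$$
Write $Q_x:=Q(x,x)$ and $\bar Q:=\sum_x\pi_xQ_x$. Since $P^2(x,x)\ge1/\Delta$, equation (3.6) gives
$$Q_x\ge1-2c+Q'(x,x)-o(1). \tag{3.7}$$

We next check that $Q$ and $A$ are bounded. By (3.5), every $g(y,y)$ is at least $1/d-O(d^{-2})$. By Lemma 3.1(1),
$$g(x,x)+\sum_y\pi_yg(y,y)=\sum_y\pi_yR(x,y)\le2/d+O(d^{-2}).$$
Hence $Q_x=O(1)$, and so $Q(x,y)=O(1)$. The same identity shows that some resistance is at least $2/d-O(d^{-2})$. By (2.3), the same lower bound then holds for every $R_e$. Now (3.5) forces $A(x,y)=O(1)$.

Thus $\gamma(x,y):=d^2g(x,y)$ is bounded for $x\ne y$. The identities $Lg(\cdot,x)=\mathbf 1_x-\pi$ and $\sum_y\pi_yg(x,y)=0$ give
$$\frac1{d_x}\sum_{w\sim x}\gamma(x,w)=Q_x-c,\qquad\sum_{y\ne x}\pi_y\gamma(x,y)=-c+o(1). \tag{3.8}$$

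Fix an edge $uw$ and a vertex $v$, possibly equal to $u$ or $w$. For an oriented edge $ab$ that avoids these vertices, delete $uw$ and $ab$, and add $wa$ and $bv$. The change $E$ in the Laplacian has $\operatorname{tr}E^2=8+2\cdot\mathbf 1_{u\ne v}$. On the vertices involved, $g=I/d+O(d^{-2})$. By (2.2), the logarithm of the ratio is therefore
$$\operatorname{tr}(gE)-\frac{\operatorname{tr}E^2}{2d^2}+O(d^{-3}),$$
where
$$\operatorname{tr}(gE)=g(v,v)-g(u,u)+2\big(g(u,w)+g(a,b)-g(w,a)-g(b,v)\big).$$
This logarithm is at most 0. Multiply by $d^2$ and average over $ab$. Only a fraction $O(1/n)$ of the edges is excluded, so (3.5) and (3.8) give
$$d_u-d_v+Q_v-Q_u+2\gamma(u,w)+2\bar Q+2c\le4+\mathbf 1_{u\ne v}+o(1). \tag{3.9}$$

For $u\ne v$, average (3.9) over $w\sim u$ and use (3.7):
$$d_u-d_v\le5-Q_u-Q_v-2\bar Q+o(1)\le1+8c+o(1)<2 .$$
Thus $G$ is almost regular.

For $u=v$, inequalities (3.9) and (3.7) give $\gamma(u,w)\le1+c+o(1)$ on every edge. Averaging over $w$ gives $Q_u\le1+2c+o(1)$, so $Q'(u,u)\le4c+o(1)$ by (3.7). Since $Q'$ is positive semi-definite, (3.6) yields $Q(u,w)\ge-6c-o(1)$. Finally, (3.5) gives
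$$A(u,w)\le\gamma(u,w)+8c+o(1)\le1+9c+o(1)<2 .$$
Thus $G$ is simple, which completes the proof. ∎

For very dense graphs, we need only moves that preserve simplicity.

**Theorem 3.6.** *Let $n\ge160$ and $m\ge12n^2/25$. Every simple graph that has the most spanning trees among simple graphs with $n$ vertices and $m$ edges is almost regular.*

*Proof.* Let $G$ be such a graph and $H$ its complement. By (2.1) and (2.3), nonadjacent vertices of $G$ satisfy
$$\frac1{d_x}+\frac1{d_y}\le R(x,y)\le\frac{n-1}{m-n+1}<\frac{19}{9n},$$
where the first inequality comes from identifying all other vertices. Hence every degree in $H$ is at most $n/10$.

Suppose that $d_u\ge d_v+2$. Choose $w\ne v$ that is adjacent in $G$ to $u$ but not to $v$, and put $G_0:=G+vw$. Resistances in $G_0$ are given by the inverse of its Laplacian plus the all-ones matrix. That sum is $M+B$, where $B$ is the adjacency matrix of $H-vw$, and $M$ is diagonal with entries $M_x=n-\deg_{H-vw}(x)\ge9n/10$.

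The entries of $B^j$ are at most $(n/10)^{j-1}$. Summing the Neumann series, we see that $(M+B)^{-1}$ differs entrywise from $M^{-1}-M^{-1}BM^{-1}$ by at most $25/(162n^2)$. Since $B(u,w)=B(v,w)=0$ and $M_v\le M_u-1$,
$$R_{G_0}(v,w)-R_{G_0}(u,w)\ge\frac1{n^2}-\frac{150}{162n^2}>0 .$$
Therefore the simple graph $G_0-uw$ has more spanning trees than $G_0-vw=G$, a contradiction. ∎

**Remark 3.7.** The remaining range cannot be handled just by improving the constants in (3.9). The graph obtained by deleting one edge from $K_{a,a+1}$ has degrees $a-1$, $a$ and $a+1$. A rotation makes it almost regular, and (2.2) shows that the ratio of this rotation is
$$1+\frac{2a-1}{a^2(a^2-1)}.$$
This agrees with Boesch's conjecture, but the gain has order $a^{-3}$, which is the order of the error in our expansion.

Combining Theorems 3.3 and 2.1 shows that irregular graphs cannot exceed McKay's growth rate.

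**Corollary 3.8.** *Fix an integer $d\ge3$. The largest number of spanning trees of any graph with $n$ vertices and $dn/2$ edges is $e^{nh_d+o(n)}$. For all large $n$, it is attained only by simple $d$-regular graphs.*
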